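\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\rmax}{\widetilde{\max}}

\title[Optimal stability of Monge-Amp\`ere flows]{The optimal modulus of stability for complex Monge-Amp\`ere flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal modulus of continuity for the dependence of a complex Monge-Amp\`ere flow on its bounded initial potential and its $L^p$ density, on any compact K\"ahler manifold. If two sets of data are $\delta$-close, even in a weak sense, then the solutions are uniformly $O(1/|\log\delta|)$-close after a time $O(1/|\log \delta|)$. Neither rate can be improved. We also obtain the sharp $L^1$-stability estimate for the elliptic equation.
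\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

Singular K\"ahler-Einstein metrics and weak K\"ahler-Ricci flows are constructed as limits of solutions to smooth complex Monge-Amp\`ere equations. Stability estimates measure the speed of this convergence. The purpose of this note is to find their optimal form.

Let $(X,\Theta)$ be a compact K\"ahler manifold of dimension $n$, with a volume form $dV$ of mass one. We fix $p>1$, $T>0$ and $B\geq 1$, and call a constant \emph{uniform} if it depends only on $X,\Theta,dV,p,T,B$. Our densities satisfy
\begin{equation}\label{eq:dens}
f\geq 0,\qquad \|f\|_p\leq B,\qquad \int_X f\,dV\geq 1/B .
\end{equation}

Consider first the equation $(\theta+dd^c\f)^n=e^{\f}fdV$. Following work of Ko{\l}odziej \cite{Kol03} and Dinew-Zhang \cite{DZ10}, Guedj, Lu and Zeriahi proved that the solutions attached to two densities $f,g$ differ by at most $C\|f-g\|_p^{1/n}$, and by at most $C_\e\|f-g\|_1^{1/(n+\e)}$ \cite[Theorem A, Remark 2.2]{GLZ18} (see \cite{LPT21,LP25,DV22} for later developments). Up to constants, both quantities dominate
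\[
\D(f,g):=\min\Big\{\|f^{1/n}-g^{1/n}\|_{np}\ ,\ \|f-g\|_1^{1/n}\log\big(2+\|f-g\|_1^{-1}\big)\Big\}.
\]

\begin{thmA}
Let $\theta\leq\Theta$ be a K\"ahler form with $\int_X\theta^n\geq 1/B$, and let $f,g$ satisfy \eqref{eq:dens}. The bounded $\theta$-plurisubharmonic solutions of
\[
(\theta+dd^c\f)^n=e^{\f}fdV\ ;\quad (\theta+dd^c\p)^n=e^{\p}gdV
\]
satisfy $\|\f-\p\|_\infty\leq C\,\D(f,g)$ for a uniform constant $C$. The modulus $\delta^{1/n}\log(1/\delta)$ in terms of $\delta=\|f-g\|_1$ is optimal, even among uniformly bounded densities.
\end{thmA}

The new point is the sharp $L^1$ modulus. The bound by $n$-th roots follows directly from the mixed Monge-Amp\`ere inequality, which is used for such refinements in \cite[Section 3]{LP25}.

\smallskip

Our main concern is the parabolic equation
\begin{equation}\label{eq:flow}
(\omega_t+dd^c\f_t)^n=e^{\dot\f_t+F(t,\cdot,\f_t)}fdV
\end{equation}
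on $X_T:=[0,T]\times X$. We always assume that
\begin{itemize}
\item $(\omega_t)$ is a smooth path of K\"ahler forms with $\omega_t\leq\Theta$, $\int_X\omega_0^n\geq 1/B$ and $-B\omega_t\leq\dot\omega_t\leq B\omega_t$;
\item $F(t,x,r)$ is smooth, with $|F(t,x,0)|\leq B$, $|\partial_tF|\leq B$, $0\leq\partial_rF\leq B$;
\item $f$ is smooth, positive, and satisfies \eqref{eq:dens};
\item $\f$ is smooth, $\omega_t+dd^c\f_t>0$, and $|\f_0|\leq B$.
\end{itemize}
Smoothness is only a qualitative assumption; weak solutions are treated in Section \ref{sec:weak}. Let $\p$ be a second solution, with data $(G,g)$. By \cite[Theorem B]{GLZ18},
\begin{equation}\label{eq:GLZ}
\sup_{X_T}|\f-\p|\leq\|\f_0-\p_0\|_\infty+T\sup|F-G|+A\|f-g\|_p^{1/n},
\end{equation}
where $A$ depends on $\|\dot\f_0\|_\infty$ and $\|\dot\p_0\|_\infty$. This requires the Monge-Amp\`ere measure of each initial potential to be pointwise comparable to its density.

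For general initial potentials, qualitative continuity is proved in \cite{GZ17,DNL17} and \cite[Theorem C]{GLZ20}. The quantitative results \cite[Proposition 4.12]{GLZ20} and \cite[Proposition 2.6]{Dang22} involve the distance between the two \emph{solutions} at positive times. We know of no earlier rate in terms of the data alone. Our main result provides one, even for the weak distance
\[
d(f,g):=\sup\Big\{\int_X\zeta\,(f-g)\,dV\ ;\ \|\zeta\|_{\mathcal C^1}\leq 1\Big\}\leq\|f-g\|_1 .
\]

\begin{thmB}
Let $\f,\p$ solve \eqref{eq:flow} with data $(F,f)$ and $(G,g)$. There is a uniform constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item If $\|\f_0-\p_0\|_1+\|f-g\|_1\leq e^{-\lambda}$ for some $\lambda>0$, then
\[
\|\f_t-\p_t\|_\infty\leq t\sup|F-G|+\frac C\lambda\qquad\text{for }\ \frac C\lambda\leq t\leq T .
\]
If $|\nabla_xF|,|\nabla_xG|\leq B$, one can replace $\|f-g\|_1$ by $d(f,g)$.
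\item If $\dot\f_0\leq K$ and $\dot\p_0\leq K$ for some $K\geq0$, then
\[
\sup_{X_T}|\f-\p|\leq\|\f_0-\p_0\|_\infty+T\sup|F-G|+Ce^{K/n}\,\D(f,g).
\]
\end{enumerate}
\end{thmB}

Part (ii) sharpens \eqref{eq:GLZ} under a one-sided hypothesis. One might hope that \eqref{eq:GLZ}, or some H\"older estimate, holds with no hypothesis on $\dot\f_0,\dot\p_0$. This is false: both the modulus and the waiting time in (i) are optimal, on every manifold.

\begin{thmC}
Let $\omega$ be a K\"ahler form of volume one. Take $\omega_t=\omega$, $dV=\omega^n$ and $F=G=0$. There are constants $B,c,c'>0$ such that, for all large $\lambda$, each of the conditions
\begin{enumerate}[(a)]
\item $\f_0=\p_0$ and $\|f-g\|_\infty\leq e^{-\lambda}$,
\item $f=g$ and $\|\f_0-\p_0\|_1\leq e^{-\lambda}$,
\end{enumerate}
is fulfilled by a pair of solutions of \eqref{eq:flow} as above, with $f,g\leq B$, for which
\[
\|\f_{c'/\lambda}-\p_{c'/\lambda}\|_\infty\geq c
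\qquad\text{and}\qquad
\|\f_t-\p_t\|_1\geq \frac c\lambda\quad\text{for }\ \frac{c'}\lambda\leq t\leq T .
\]
\end{thmC}

Theorems A and B(ii) refine the perturbation method of \cite{GLZ18}, which goes back to \cite{Kol96}. That method needs an upper bound for $\dot\f$, and none is available near $t=0$. To prove B(i) we replace $\f$ on $[0,\tau]$ by a quadratic B\'ezier curve whose middle control point is the time average of $\f$. This curve has speed $O(1/\tau)$ and is a subsolution up to a total error $O(\tau)$. Perturbations of the data of size $e^{-C/\tau}$ can then be absorbed.

\section{Preliminaries}

The letters $C,c$ denote positive uniform constants which may change from line to line, and $|E|:=\int_EdV$. We set $p':=p/(p-1)$ and $q:=2p/(p+1)$, so that $1<q<p$ and $\|k\|_q^2\leq\|k\|_1\|k\|_p$. We fix a smooth convex function $\sigma$ equal to $\max(\cdot,0)$ outside $]-1,1[$, and put $\rmax(a,b):=b+\sigma(a-b)$.

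\subsection{The elliptic equation}

For a $\mathcal C^2$ $\omega$-plurisubharmonic ($\omega$-psh) function $u$ we write $\MA_\omega(u)$ for the \emph{function} $(\omega+dd^cu)^n/dV$. We often use that $\det^{1/n}$ is increasing, concave and homogeneous on semipositive Hermitian matrices. In particular $\log\det$ is concave and $\det$ is superadditive.

We say that a K\"ahler form $\omega$ is \emph{controlled} if $\omega\leq\Theta$ and $V_\omega:=\int_X\omega^n\geq e^{-nBT}/B$. The forms $\omega_t$ are controlled, and so is $\theta_0:=e^{-BT}\omega_0$, which satisfies $\theta_0\leq\omega_t$ for all $t$.

By Green's formula and the uniform Skoda theorem \cite[Theorem 8.11]{GZbook}, every $\Theta$-psh function $u$ satisfies
\begin{equation}\label{eq:skoda}
\|\nabla u\|_1\leq C,\qquad |\{u\leq\sup_Xu-R\}|\leq Ce^{-cR}\quad(R>0).
\end{equation}
If $h>0$ is smooth with $\int_Xh\,dV=1$, Yau's theorem \cite{Yau78} gives a smooth $\omega$-psh solution of $\MA_\omega(\rho)=V_\omega h$ with $\sup_X\rho=0$. Ko{\l}odziej's estimate \cite{Kol98}, in the uniform version \cite[Theorem A]{DGG23}, bounds $\|\rho\|_\infty$ in terms of $X,\Theta,dV,q$ and an upper bound for $\|h\|_q$, for all K\"ahler forms $\omega\leq\Theta$.

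\begin{lem}\label{lem:kol}
There is a uniform $C_0$ such that the following holds. Let $\omega$ be controlled, let $k\geq0$ be bounded and upper semicontinuous, and let $\e>0$ satisfy $\e\geq C_0\|k\|_q^{1/n}$. Then there is a smooth $\omega$-psh function $\rho$ with $-C_0\leq\rho\leq0$ and $\e^n\MA_\omega(\rho)\geq k$ everywhere.
\end{lem}

\begin{proof}
The function $k':=(C_0/\e)^nk$ has $\|k'\|_q\leq1$. Approximating it from above, we find a smooth $h\geq1+k'$ with $\|h\|_q\leq3$. The normalized solution of $\MA_\omega(\rho)=V_\omega h/\|h\|_1$ is uniformly bounded and satisfies $\MA_\omega(\rho)\geq V_\omega k'/3$. It remains to take $C_0$ large.
\end{proof}

\begin{lem}\label{lem:weak}
Set $\gamma:=1/(1+p')$. If $f,g$ satisfy \eqref{eq:dens} and $\zeta$ is smooth, then
\[
\Big|\int_X\zeta(f-g)dV\Big|\leq C\big(\|\zeta\|_\infty+\|\nabla\zeta\|_1\big)\,d(f,g)^\gamma .
\]
\end{lem}

\begin{proof}
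Assume $\|\zeta\|_\infty+\|\nabla\zeta\|_1=1$. Mollifying in charts at scale $s\leq1$ gives $\zeta_s$ with $\|\zeta_s\|_\infty\leq C$, $\|\zeta_s\|_{\mathcal C^1}\leq C/s$ and $\|\zeta-\zeta_s\|_1\leq Cs$. Hence $\|\zeta-\zeta_s\|_{p'}\leq Cs^{1/p'}$, and the integral is at most $C(d(f,g)/s+s^{1/p'})$. Take $s=\min(1,d(f,g)^{1-\gamma})$.
\end{proof}

Our examples use the following standard gluing.

\begin{lem}\label{lem:flat}
Let $\omega$ be a K\"ahler form. There is $c(\omega)>0$ such that, for all small $\nu>0$, one can find at least $c(\omega)\nu^{-n}$ disjoint coordinate balls $\{|z|^2<2\nu\}$ and a smooth function $\phi_*$, $|\phi_*|\leq1$, such that $\omega':=\omega+dd^c\phi_*$ equals $dd^c|z|^2$ on each ball and $\omega/2\leq\omega'\leq2\omega$ on $X$.
\end{lem}

\begin{proof}
Each point is the center of a chart of fixed size in which $\omega=dd^c(|z|^2+R)$, with $|\nabla^jR|\leq C|z|^{3-j}$ for $j\leq2$. The points of a maximal $C\sqrt\nu$-separated set are the centers of enough disjoint balls $\{|z|^2<4\nu\}$. On these set $\phi_*=-\zeta(|z|^2/\nu)R$, where the cut-off $\zeta$ is $1$ on $[0,2]$ and $0$ on $[3,4]$. Extend $\phi_*$ by zero. Then $|dd^c\phi_*|=O(\sqrt\nu)$.
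\end{proof}

\subsection{The parabolic equation}

We write $\MA_t:=\MA_{\omega_t}$.

\begin{defi}
Let $(w_t)_{a\leq t\leq b}$ be a continuous path in $\mathcal C^2(X)$, piecewise $\mathcal C^1$ in $t$, with $w_t$ $\omega_t$-psh. Let $\eta\geq0$ be an integrable function of $t$. We call $w$ an \emph{$\eta$-subsolution for $(G,g)$ over $Y\subset X$} if
\[
\MA_t(w_t)\geq e^{\dot w_t+G(t,\cdot,w_t)-\eta(t)}g\quad\text{on }Y
\]
for all but finitely many $t$. We omit $Y$ when $Y=X$.
\end{defi}

\begin{pro}\label{pro:cp}
Let $\p$ solve \eqref{eq:flow} with data $(G,g)$ and let $w$ be an $\eta$-subsolution for $(G,g)$. If $\dot w$ and $\eta$ are continuous for $a<t<b$, then
\[
w_t-\p_t\leq\sup_X(w_a-\p_a)_++\int_a^t\eta,\qquad a\leq t\leq b .
\]
\end{pro}

\begin{proof}
Otherwise, for some $\e>0$ and $b'<b$, the function $w-\p-\int_a^t(\eta+\e)$ reaches a positive maximum over $[a,b']\times X$ at a point with $t>a$. There $w\geq\p$, $\dot w\geq\dot\p+\eta+\e$ and $\MA_t(w_t)\leq\MA_t(\p_t)$. Since $G$ is non-decreasing in $r$, we get $\MA_t(\p_t)\geq e^\e\MA_t(\p_t)$, which is absurd.
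\end{proof}

The next bounds are known (see \cite[Section 3.3]{GLZ18} and \cite[Section 2]{GLZ20}). We include the proof in order to track the constants.

\begin{pro}\label{pro:apriori}
A solution of \eqref{eq:flow} satisfies
\[
|\f|\leq C,\qquad|\dot\f_t|\leq C/t,\qquad\dot\f\leq\sup_X(\dot\f_0)_++C .
\]
\end{pro}

\begin{proof}
Lemma \ref{lem:kol} gives a uniformly bounded $\theta_0$-psh function $\rho$ with $\MA_{\theta_0}(\rho)\geq cf$. The constant path $\rho$ is a $C$-subsolution for $(F,f)$, so $\f\geq-C$. Next let $\rho'$ be the uniformly bounded solution of $\MA_\Theta(\rho')=V_\Theta f/\|f\|_1$. At a maximum point of $\f-\rho'-C't$ with $t>0$ and $\f\geq0$ we would have $C'\leq\dot\f\leq\log(BV_\Theta)+B$. Taking $C'$ larger than this, we get $\f\leq C$. In particular $|F(t,x,\f)|\leq C$.

Let $\Tr$ be the trace with respect to $\omega_t+dd^c\f_t$ and set $\mathcal L:=\partial_t-\Tr\,dd^c$. Then
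\[
\mathcal L\dot\f=\Tr\,\dot\omega_t-\partial_tF-\dot\f\,\partial_rF,\qquad\mathcal L\f=\dot\f-n+\Tr\,\omega_t .
\]
Put $A:=1+B(T+1)$ and, for $j\in\{0,1\}$, consider $H:=(t+j)\dot\f-A\f-(n+1)At$. We find
\[
\mathcal LH\leq-\big(A-1+(t+j)\partial_rF\big)\dot\f-1 .
\]
At a maximum point of $H$ we therefore have $t=0$ or $\dot\f<0$. This gives $(t+j)\dot\f\leq j\sup_X(\dot\f_0)_++C$, hence both upper bounds.

Finally consider $H:=t\dot\f+A\f-\rho$. The arithmetic-geometric mean inequality gives $\Tr(\theta_0+dd^c\rho)\geq ce^{-\dot\f/n}$, hence
\[
\mathcal LH\geq(1+A-t\partial_rF)\dot\f-C+ce^{-\dot\f/n}.
\]
At a minimum point of $H$ we thus have $t=0$ or $\dot\f\geq-C$. It follows that $t\dot\f\geq-C$.
\end{proof}

\section{Sharp stability in the elliptic case}

\subsection{A perturbation lemma}

The logarithmic factor in $\D$ comes from a truncation based on \eqref{eq:skoda}. Auxiliary potentials of logarithmic height are obtained in a similar way in \cite[Section 3.3]{Cal26}.

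\begin{lem}\label{lem:pert}
Let $\theta$ be controlled and let $f\neq g$ be smooth positive densities satisfying \eqref{eq:dens}. There exist $\e_0>0$ and a smooth $\theta$-psh function $\rho\leq0$ with
\[
\e_0(1+\|\rho\|_\infty)\leq C\,\D(f,g)
\]
and the following property. Assume that $\omega\geq\theta$, that $u$ is smooth and $\omega$-psh, and that $\MA_\omega(u)=e^bf$ for a function $b\leq K$. If $\e:=e^{K/n}\e_0\leq1$, then
\[
\MA_\omega\big((1-\e)u+\e\rho\big)\geq e^{(1-\e)b-C\e}g .
\]
\end{lem}

\begin{proof}
Set $k:=|f^{1/n}-g^{1/n}|^n\leq|f-g|$ and $\delta:=\|f-g\|_1$. We first find $\e_1>0$ and a smooth $\theta$-psh function $\rho_1\leq0$ such that
\[
\e_1^n\MA_\theta(\rho_1)\geq k,\qquad\e_1(1+\|\rho_1\|_\infty)\leq C\,\D(f,g).
\]
If $\D(f,g)=\|k\|_p^{1/n}$, or if $\delta\geq1/2$, this follows from Lemma \ref{lem:kol} with $\e_1=C_0\|k\|_p^{1/n}$.

Otherwise choose a smooth $h$ with $k+\delta\leq h\leq k+2\delta$, and solve
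\[
\MA_\theta(\rho_2)=V_\theta h/\|h\|_1\geq ck/\delta,\qquad\sup_X\rho_2=0 .
\]
Let $S:=\{\rho_2\leq-R\}$, where $R:=C\log(1/\delta)$. For $C$ large, \eqref{eq:skoda} gives $\|k\mathbf 1_S\|_q\leq2B|S|^{1/q-1/p}\leq\delta$. Lemma \ref{lem:kol} then provides $\rho_3$ with $-C_0\leq\rho_3\leq0$ and $\MA_\theta(\rho_3)\geq ck/\delta$ on $S$. The function
\[
\rho_1:=\tfrac12\big(\rmax(\rho_2,-R-1)+\rho_3\big)
\]
satisfies $\MA_\theta(\rho_1)\geq ck/\delta$ both on $S$ and off $S$, and $\|\rho_1\|_\infty\leq C\log(1/\delta)$. So $\e_1=C\delta^{1/n}$ works.

Let $\rho_0\leq 0$ be uniformly bounded with $\MA_\theta(\rho_0)\geq cg$ (Lemma \ref{lem:kol}). Set $\rho:=(\rho_0+\rho_1)/2$ and $\e_0:=2\e_1$. By concavity,
\begin{align*}
\MA_\omega\big((1-\e)u+\e\rho\big)^{1/n}
&\geq(1-\e)e^{b/n}f^{1/n}+e^{K/n}k^{1/n}+\e c\,g^{1/n}\\
&\geq\big((1-\e)e^{b/n}+\e c\big)g^{1/n}\geq e^{(1-\e)b/n}c^\e g^{1/n}.\qedhere
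\end{align*}
\end{proof}

\subsection{Proof of Theorem A}

By \cite[Theorem A]{GLZ18}, the solution depends continuously on the density in $L^p$. We may thus assume that $f\neq g$ are smooth and positive, so that $\f,\p$ are smooth. Comparing $\f$ with the solution of $\MA_\theta(\rho')=V_\theta f/\|f\|_1$ by the maximum principle, we get $|\f|\leq C$. Likewise $|\p|\leq C$.

Apply Lemma \ref{lem:pert} with $u=b=\f$ and $K=C$. If $\e>1$, then $\D(f,g)\geq c$ and there is nothing to prove. Otherwise $w:=(1-\e)\f+\e\rho$ satisfies $\MA_\theta(w)\geq e^{w-C\e}g$. Looking at a maximum point of $w-\p$, we obtain $w\leq\p+C\e$. Hence
\[
\f-\p\leq C\e(1+\|\rho\|_\infty)\leq C\,\D(f,g),
\]
and the estimate follows by symmetry.

\smallskip

We now prove optimality. Apply Lemma \ref{lem:flat} to $\theta$ with a fixed $\nu$, choose one of the balls, and set $s:=\log(|z|^2/\nu)$. If $\Gamma$ is convex, non-decreasing, $\mathcal C^{1,1}$ and bounded below, then
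\[
(dd^c\,\nu\Gamma(s))^n=e^{-ns}\,\Gamma'(s)^{n-1}\Gamma''(s)\,(dd^c|z|^2)^n,
\]
so the mass of $\{s\leq s_0\}$ is proportional to $\Gamma'(s_0)^n$.

Fix a smooth convex $\Gamma$ which is constant for $s\leq-1$ and equals $e^s$ for $s\geq0$. For small $\kappa>0$ pick $s_\kappa\in\,]-1,0[$ with $\Gamma'(s_\kappa)=\kappa$. Define $\Gamma_\kappa$ by $\Gamma_\kappa=\Gamma$ for $s\geq s_\kappa$ and $\Gamma_\kappa'=\min(e^s,\kappa)$ for $s\leq s_\kappa$. Set
\[
\f:=\phi_*+\nu\Gamma_\kappa(s)-|z|^2,\qquad\p:=\phi_*+\nu\Gamma(s)-|z|^2
\]
in the ball, and $\f=\p=\phi_*$ outside. The densities $f:=e^{-\f}\MA_\theta(\f)$ and $g:=e^{-\p}\MA_\theta(\p)$ are bounded above, and their masses are bounded below, independently of $\kappa$. They coincide outside $\{s\leq s_\kappa\}$, and both give mass $O(\kappa^n)$ to this set. Thus $\|f-g\|_1=O(\kappa^n)$, whereas at the center of the ball
\[
\p-\f=\nu\int_{-\infty}^{s_\kappa}(\Gamma_\kappa'-\Gamma')\,ds\geq\nu\kappa\big(\log(1/\kappa)-1\big).
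\]
This completes the proof. \qed

\section{Sharp stability in the parabolic case}

In this section $\f,\p$ are as in Theorem B, and
\[
0<\tau\leq\tau_0:=\min(1/4,\,1/B,\,T/2).
\]
Uniform constants do not depend on $\tau$.

\subsection{Slowing down the flow near time zero}

The following construction is the key to Theorem B(i).

\begin{pro}\label{pro:bezier}
Let $\phi$ be smooth and strictly $\omega_0$-psh with $|\phi|\leq3B$, and set $E:=\{\f_0\geq\phi+\tau\}$. There is a continuous, piecewise smooth path $(w_t)_{0\leq t\leq T}$ of smooth strictly $\omega_t$-psh functions such that
\begin{itemize}
\item $w_0\leq\phi+C\tau$, and $w_t=\f_t$ for $t\geq\tau$;
\item $|w|\leq C$ and $|\dot w|\leq C/\tau$;
\item for $0<t<\tau$ and $\alpha:=t/\tau$,
\[
\MA_t(w_t)\geq\alpha^n(1-\alpha)^ne^{\dot w_t-C}f\quad\text{on }X\setminus E .
\]
\end{itemize}
\end{pro}

\begin{proof}
Set $\bar\f:=\tau^{-1}\int_0^\tau\f_s\,ds$. For $0\leq t\leq\tau$ define
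\[
b_t:=(1-\alpha)^2\phi+2\alpha(1-\alpha)\bar\f+\alpha^2\f_\tau,\qquad w_t:=\kappa(t)\,b_t,
\]
where $\kappa(t):=e^{-4B(\tau-t)}$. For $t\geq\tau$ set $w_t:=\f_t$. We have
\[
\dot b_t=\frac2\tau\big[(1-\alpha)(\bar\f-\phi)+\alpha(\f_\tau-\bar\f)\big].
\]
Hence $|\dot b|\leq C/\tau$ and $|\dot w-\dot b|\leq C$ on $[0,\tau]$. Together with Proposition \ref{pro:apriori}, this gives the first two items.

Fix $t\in[0,\tau]$ and consider the probability measure on $[0,\tau]$
\[
\pi:=(1-\alpha)^2\delta_0+2\alpha(1-\alpha)\tau^{-1}ds+\alpha^2\delta_\tau .
\]
Its mean is $t$, so $\int|s-t|\,d\pi\leq\int(\tau-s)\,d\pi+(\tau-t)=2(\tau-t)$. Since $B\tau\leq1$, we have $\omega_s\leq(1+2B|s-t|)\omega_t$ for $s\in[0,\tau]$. Thus $\kappa(t)\int\omega_s\,d\pi\leq\omega_t$. It follows that $w_t$ is strictly $\omega_t$-psh and that
\begin{equation}\label{eq:bez}
\omega_t+dd^cw_t\geq\kappa(t)\,\alpha(1-\alpha)\,\frac2\tau\int_0^\tau(\omega_s+dd^c\f_s)\,ds .
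\end{equation}

The function
\[
m(s):=\frac2\tau\Big[(1-\alpha)\Big(1-\frac s\tau\Big)+\alpha\,\frac s\tau\Big]
\]
is a probability density on $[0,\tau]$, and $m\leq2/\tau$. Integration by parts gives
\[
\int_0^\tau\dot\f_s\,m(s)\,ds=\frac2\tau\big[(1-\alpha)(\bar\f-\f_0)+\alpha(\f_\tau-\bar\f)\big]
=\dot b_t-\frac{2(1-\alpha)}\tau(\f_0-\phi).
\]
On $X\setminus E$ this is at least $\dot b_t-2\geq\dot w_t-C$. We now replace $2/\tau$ by $m(s)$ in \eqref{eq:bez}, and use the concavity of $\log\det$ and the equation for $\f$:
\begin{align*}
\log\MA_t(w_t)&\geq n\log\big(\alpha(1-\alpha)\big)-C+\int_0^\tau\log\MA_s(\f_s)\,m(s)\,ds\\
&\geq n\log\big(\alpha(1-\alpha)\big)-C+\log f+\int_0^\tau\dot\f_s\,m(s)\,ds .
\end{align*}
The third item follows.
\end{proof}

\subsection{Averaging in time}

\begin{lem}\label{lem:av}
Let $\tau^2<T'\leq T$. Let $u$ be continuous on $[0,T']\times X$ and piecewise $\mathcal C^1$ in $t$, with $|u|+\tau|\dot u|$ uniformly bounded. Let $(v_t)$ be a continuous path in $\mathcal C^2(X)$ of strictly $\omega_t$-psh functions with $|v-u|\leq\tau^3$. Assume that
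\[
\MA_t(v_t)\geq e^{\dot u_t+G(t,\cdot,u_t)-\eta(t)}h\quad\text{on }Y
\]
for almost every $t$, where $h>0$ and $\eta\geq0$ is integrable. For $0\leq t\leq T'-\tau^2$ set
\[
\hat v_t:=\frac{e^{-B\tau^2}}{\tau^2}\int_t^{t+\tau^2}v_s\,ds,\qquad
\hat\eta(t):=C\tau+\frac1{\tau^2}\int_t^{t+\tau^2}\eta .
\]
Then, for $C$ large, $\hat v$ is an $\hat\eta$-subsolution for $(G,h)$ over $Y$. It is $\mathcal C^1$ in $t$ and strictly $\omega_t$-psh, and it satisfies $|\hat v-u|\leq C\tau$ and $|\partial_t\hat v|\leq C/\tau$.
\end{lem}

\begin{proof}
Let $s\in[t,t+\tau^2]$. We have $|\hat v_t-u_s|\leq C\tau$, hence $G(s,\cdot,u_s)\geq G(t,\cdot,\hat v_t)-C\tau$. The derivative $\partial_t\hat v_t=e^{-B\tau^2}\tau^{-2}(v_{t+\tau^2}-v_t)$ differs from $\tau^{-2}\int_t^{t+\tau^2}\dot u_s\,ds$ by at most $C\tau$. Finally $\omega_t\geq e^{-B\tau^2}\omega_s$, so $\hat v_t$ is strictly $\omega_t$-psh and, by concavity,
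\[
\log\MA_t(\hat v_t)\geq-nB\tau^2+\frac1{\tau^2}\int_t^{t+\tau^2}\log\MA_s(v_s)\,ds .
\]
Inserting the hypothesis gives the result.
\end{proof}

\subsection{Changing the density}

The next lemma replaces $f$ by $g$ and removes the exceptional set $E$, one time slice at a time.

\begin{lem}\label{lem:change}
There is a uniform $\ell\geq1$ such that the following holds. Let $\omega$ be controlled, and let $u$ be smooth, strictly $\omega$-psh and uniformly bounded. Let $N\geq1/\tau$, and let $a$ be smooth with $0<a\leq N$ and
\[
\MA_\omega(u)\geq af\quad\text{on }X\setminus E .
\]
Assume that $|E|\leq N^{-\ell}$, and that one of the following holds:
\[
\|f-g\|_1\leq N^{-\ell};\qquad\text{or}\qquad d(f,g)\leq N^{-\ell}\ \text{ and }\ \|\nabla a\|_1\leq N .
\]
Then the smooth $\omega$-psh solution $v$ of
\begin{equation}\label{eq:aux}
\MA_\omega(v)=e^{(v-u)/\tau^4}\big(ag+\tau\,\MA_\omega(u)\big)
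\end{equation}
satisfies $|v-u|\leq\tau^3$ and $\MA_\omega(v)\geq e^{-5\tau}ag$ on $X$.
\end{lem}

\begin{proof}
The solution exists and is unique by the Aubin-Yau theorem \cite{Yau78}. We write $\MA=\MA_\omega$ and omit $dV$. At a maximum point of $v-u$ we have $\tau e^{(v-u)/\tau^4}\leq1$. Hence $v-u\leq\tau^4\log(1/\tau)\leq\tau^3$. It remains to show that
\begin{equation}\label{eq:goal}
u-v\leq5\tau^5 .
\end{equation}

We first estimate the mass of $ag$ on the compact set $S:=\{u-v\geq4\tau^5\}$. Let $\beta$ be a fixed smooth non-decreasing function, equal to $0$ on $]-\infty,3]$ and to $1$ on $[4,+\infty[$. Set $\xi:=\beta((u-v)/\tau^5)$. We have $(\MA(u)-\MA(v))dV=dd^c(u-v)\wedge\Omega$ for a closed positive form $\Omega$. Stokes' theorem thus gives
\[
\int_X\xi\,\MA(u)\leq\int_X\xi\,\MA(v).
\]
On the support of $\xi$ we have $e^{(v-u)/\tau^4}\leq e^{-3\tau}\leq1-2\tau$, so $\MA(v)\leq(1-2\tau)ag+\tau\MA(u)$. Therefore
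\[
(1-\tau)\Big(\int_X\xi af-N\int_Ef\Big)\leq(1-\tau)\int_X\xi\,\MA(u)\leq(1-2\tau)\int_X\xi ag,
\]
which yields
\[
\tau\int_X\xi ag\leq\Big|\int_X\xi a(f-g)\Big|+NB|E|^{1/p'} .
\]
The right-hand side is at most $CN^{6-\ell\gamma}$. This is clear under the first assumption. Under the second it follows from Lemma \ref{lem:weak}, since $\|\nabla\xi\|_1\leq C\tau^{-5}$ by \eqref{eq:skoda}, whence $\|\nabla(\xi a)\|_1\leq CN^6$. The function $k:=ag\mathbf 1_S$ thus satisfies
\[
\|k\|_1\leq CN^{7-\ell\gamma},\qquad\|k\|_p\leq BN,\qquad\|k\|_q\leq CN^{4-\ell\gamma/2}.
\]

Set $\e:=c\tau^5$, with $c$ so small that $(1-\e)^n>1/4$ and $2\e(\|u\|_\infty+C_0)\leq\tau^5$. Since $N\geq1/\tau\geq4$, a uniform choice of $\ell$ ensures that $\e\geq C_0\|k\|_q^{1/n}$. Let $\rho$ be given by Lemma \ref{lem:kol} and put $u':=(1-\e)u+\e\rho$. On $S$ we have
\[
\MA(u')\geq(1-\e)^n\MA(u)+ag>\tau\MA(u)+ag\geq\MA(v).
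\]
The maximum of $u'-v$ is therefore attained outside $S$. As $|u'-u|\leq\tau^5/2$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{A one-sided stability theorem}

\begin{theorem}\label{thm:semi}
Let $M\geq0$ and $\lambda>0$ be such that
\[
\|(\f_0-\p_0-M)_+\|_1+\|f-g\|_1\leq e^{-\lambda}.
\]
Then, for a uniform constant $C$,
\[
\f_t-\p_t\leq M+t\sup(G-F)_++\frac C\lambda\qquad\text{for }\ \frac C\lambda\leq t\leq T .
\]
If $|\nabla_xG|\leq B$, one can replace $\|f-g\|_1$ by $d(f,g)$.
\end{theorem}

\begin{proof}
We may assume that $M\leq2B$ and that $\sup(G-F)_+$ is finite. Set $\tau:=C_2/\lambda$, where the uniform constant $C_2$ is chosen in Step 2. If $\tau>\tau_0$, the result follows from the uniform bounds on $\f$ and $\p$. We thus assume $\tau\leq\tau_0$.

\smallskip
\noindent\emph{Step 1.} Let $w$ and $E$ be given by Proposition \ref{pro:bezier} with $\phi=\p_0+M$. Then $|E|\leq e^{-\lambda}/\tau$, and $w$ is an $\eta$-subsolution for $(G,f)$ over $X\setminus E$, where
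\[
\eta(t):=
\begin{cases}
C-n\log\big(\frac t\tau(1-\frac t\tau)\big)&\text{if }t<\tau,\\
\sup(G-F)_+&\text{if }t>\tau .
\end{cases}
\]
Note that $\int_0^\tau\eta=(C+2n)\tau$.

Apply Lemma \ref{lem:av} with $w$ in the roles of both $u$ and $v$. Denote the outcome by $u:=\hat w$ and $\eta_1:=\hat\eta$. For $0\leq t\leq T-\tau^2$ we get
\[
\MA_t(u_t)\geq a_tf\ \text{ on }X\setminus E,\qquad a_t:=e^{\dot u_t+G(t,\cdot,u_t)-\eta_1(t)}\leq e^{C/\tau}.
\]
Both $u_t$ and $a_t$ depend continuously on $t$ in $\mathcal C^\infty(X)$. Since $\dot u_t=e^{-B\tau^2}\tau^{-2}(w_{t+\tau^2}-w_t)$, the bound \eqref{eq:skoda} gives $\|\nabla\dot u_t\|_1\leq C\tau^{-2}$, as well as $\|\nabla u_t\|_1\leq C$. If $|\nabla_xG|\leq B$, it follows that $\|\nabla a_t\|_1\leq C\tau^{-2}e^{C/\tau}$. The bounds on $a_t$ required in Lemma \ref{lem:change} therefore hold with $N:=e^{C_1/\tau}$, for a uniform $C_1\geq1$.

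\smallskip
\noindent\emph{Step 2.} Choose $C_2:=\ell C_1+1$, so that $e^{-\lambda}/\tau\leq N^{-\ell}$. Lemma \ref{lem:change}, applied to $(\omega_t,u_t,a_t)$, gives functions $v_t$ such that
\[
|v_t-u_t|\leq\tau^3,\qquad\MA_t(v_t)\geq e^{\dot u_t+G(t,\cdot,u_t)-\eta_1(t)-5\tau}g\quad\text{on }X .
\]
The linearization of \eqref{eq:aux} is a Laplacian minus $\tau^{-4}$, which is invertible. By uniqueness and the implicit function theorem in H\"older spaces, $t\mapsto v_t$ is continuous in $\mathcal C^2(X)$.

\smallskip
\noindent\emph{Step 3.} A second application of Lemma \ref{lem:av} shows that $\hat v$ is an $\eta_2$-subsolution for $(G,g)$ on $[0,T-2\tau^2]$, with $|\hat v-w|\leq C\tau$. Here $\eta_2$ is continuous and, since $2\tau^2\leq\tau$,
\[
\int_0^t\eta_2\leq C\tau+\int_0^{t+2\tau^2}\eta\leq C\tau+t\sup(G-F)_+ .
\]
Moreover $\hat v_0\leq\p_0+M+C\tau$. For $\tau\leq t\leq T-2\tau^2$, Proposition \ref{pro:cp} now gives
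\[
\f_t=w_t\leq\hat v_t+C\tau\leq\p_t+M+t\sup(G-F)_++C\tau .
\]
The inequality extends to $t\leq T$, because $|\dot\f|,|\dot\p|\leq C/\tau$ on $[\tau,T]$.
\end{proof}

\subsection{Proof of Theorem B}

Part (i) follows from Theorem \ref{thm:semi} with $M=0$, applied to $(\f,\p)$ and to $(\p,\f)$.

We turn to (ii). If $f=g$, it follows from Proposition \ref{pro:cp}, so assume $f\neq g$. By Proposition \ref{pro:apriori}, $b:=\dot\f+F(t,\cdot,\f)\leq K+C$. Let $\e_0,\rho$ be given by Lemma \ref{lem:pert} for the form $\theta_0$, and set $\e:=e^{(K+C)/n}\e_0$. If $\e>1$, the uniform bounds on $\f,\p$ suffice. Otherwise $w:=(1-\e)\f+\e\rho$ satisfies
\[
\MA_t(w_t)\geq e^{\dot w_t+(1-\e)F(t,\cdot,\f_t)-C\e}g .
\]
Since $w\leq\f+C\e$, it is an $\eta$-subsolution for $(G,g)$ with $\eta=\sup(G-F)_++C\e$. Proposition \ref{pro:cp} yields
\[
\f-\p\leq\sup_X(\f_0-\p_0)_++T\sup(G-F)_++C\e(1+\|\rho\|_\infty).
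\]
The last term is at most $Ce^{K/n}\D(f,g)$, and we conclude by symmetry. \qed

\section{Optimality of the logarithmic modulus}

We now prove Theorem C. The initial potentials have about $\lambda^n$ narrow wells, which hold a fixed fraction of the Monge-Amp\`ere mass. The density is exponentially small near these wells, and its logarithm decides how quickly they are filled.

\subsection{The data}

Set $\nu:=1/\lambda$ and apply Lemma \ref{lem:flat}. Adding $\phi_*$ turns solutions for $\omega'$ into solutions for $\omega$, so we work with $\MA:=\MA_{\omega'}$. On each ball we write $y:=|z|^2/\nu\in[0,2[$. The functions $\phi$ and $\chi_D$ below are extended by zero outside the balls. Two parameters $\e\in\,]0,1/2[$ and $A\geq1$ will be fixed independently of $\lambda$, and $\lambda$ is assumed large in terms of $\e,A,T$.

Let $\vartheta$ be smooth and convex, with $\vartheta(y)=\max(1,y)$ for $|y-1|\geq\e$. Set
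\[
\phi:=\nu\,(\vartheta(y)-y),\qquad h:=\MA(\phi),
\]
and let $U$ be the union of the balls $\{y<1-\e\}$. The function $\phi$ is smooth and $\omega'$-psh, $\int_Xh\,dV=1$, and
\[
0\leq h\leq C_\e,\qquad h=0\text{ on }U,\qquad0\leq\phi\leq\nu,\qquad\phi\leq\e\nu\text{ on }X\setminus U .
\]

Fix a cut-off $0\leq\zeta\leq1$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,2]$. For $D\geq\lambda$ set
\[
\chi_D:=\mu\nu\,\zeta(y)\,\rmax(\log y,-D).
\]
This function is psh on $\{y<1/4\}$ and does not depend on $D$ on $\{y\geq1/4\}$. We can therefore fix an absolute constant $\mu\in\,]0,1]$ such that $\omega'+dd^c\chi_D\geq\omega'/2$. We have $-\mu\nu D\leq\chi_D\leq0$, with $\chi_D=-\mu\nu D$ on $\{y\leq e^{-D-1}\}$. Since $dd^c\chi_D\leq Ce^D\omega'$,
\[
4^{-n}\leq\MA(\chi_D)\leq e^{(n+1)D}.
\]

For $\Lambda>0$, let $\Phi^{D,\Lambda}$ be the smooth solution \cite{Cao85} of
\[
\MA(\Phi_t)=e^{\dot\Phi_t}(h+e^{-\Lambda}),\qquad\Phi_0=\chi_D .
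\]
We set $t_0:=4\nu/A$ and $t_1:=\mu\nu/(2n+4)$.

\subsection{Slow and fast filling}

\begin{lem}\label{lem:slow}
There is $c_1>0$, independent of $\e,A,\lambda$, such that for all $D\geq\lambda$ the solution $\f=\Phi^{D,D}$ satisfies
\[
\inf_X\f_{t_1}\leq-\mu/2,\qquad\int_X\f_t\,h\,dV\leq-c_1\nu\quad\text{for }t\geq t_1 .
\]
\end{lem}

\begin{proof}
Here $\mathcal L\dot\f=0$, so the bounds $-C_\e\leq\dot\f\leq(n+2)D$, valid at $t=0$, persist for all $t$. For $t\leq t_1$ we obtain
\[
\f_t\leq-\mu\nu D/2\ \text{ on }\{y\leq e^{-D-1}\},\qquad\f_t\geq-C_\e\nu\ \text{ on }\{y=1/2\}.
\]
As $\nu D\geq1$, this proves the first assertion.

Still for $t\leq t_1$, consider on one of the balls $\{y\leq1/2\}$ the psh functions
\[
P:=|z|^2+\f_t,\qquad Q:=\frac{\mu\nu}4\max(\log y,-D-1)-C_\e\nu .
\]
We have $Q<P$ on the boundary. For $\lambda$ large we have $P<Q$ on $\{y\leq e^{-D-1}\}$, and this set carries the measure $(dd^cQ)^n$. The comparison principle \cite{BT82} gives
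\[
\int_{\{P<Q\}}(dd^cP)^n\geq\int_{\{P<Q\}}(dd^cQ)^n=c_n(\mu\nu)^n,
\]
where $c_n>0$ is a dimensional constant. Summing over the balls, we get $\int_U\MA(\f_t)\,dV\geq c_2:=c(\omega)c_n\mu^n$ for $t\leq t_1$.

Since $h\,dV$ is a probability measure which vanishes on $U$, Jensen's inequality yields
\[
\frac d{dt}\int_X\f_t\,h\,dV\leq\log\int_Xe^{\dot\f_t}h\,dV\leq\log\int_{X\setminus U}\MA(\f_t)\,dV .
\]
The right-hand side is at most $-c_2$ for $t\leq t_1$, and at most $0$ for all $t$. As $\int_X\f_0\,h\,dV=0$, the lemma holds with $c_1=c_2\mu/(2n+4)$.
\end{proof}

\begin{lem}\label{lem:fast}
For $D=2\lambda$, the solution $\p=\Phi^{D,AD}$ satisfies
\[
\p_t\geq-(\e+4n/A+2nT\nu)\,\nu\qquad\text{for }t_0\leq t\leq T .
\]
\end{lem}

\begin{proof}
Put $\alpha:=\min(t/t_0,1)$ and
\[
w_t:=(1-\alpha)\chi_D+\alpha(1-\nu^2)(\phi-\e\nu).
\]
Then $\omega'+dd^cw_t\geq\nu^2\omega'+\alpha(1-\nu^2)(\omega'+dd^c\phi)$, hence
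\[
\MA(w_t)\geq\alpha^n(1-\nu^2)^n\big(h+(\nu^2/2)^n\big).
\]
On the other hand $\dot w\leq0$ on $X\setminus U$, while $\dot w\leq2\nu D/t_0=AD/2$ everywhere. Since $h=0$ on $U$, we get for $\lambda$ large
\[
e^{\dot w}(h+e^{-AD})\leq h+e^{-\lambda}\leq h+(\nu^2/2)^n .
\]
Thus $w$ is an $\eta$-subsolution with $\eta=-n\log\alpha-n\log(1-\nu^2)$, and $w_0=\p_0$. Proposition \ref{pro:cp}, applied on $[0,t_0]$ and then on $[t_0,T]$, gives $\p\geq w-nt_0-2nT\nu^2$. It remains to note that $w_t\geq-\e\nu$ for $t\geq t_0$.
\end{proof}

\subsection{Proof of Theorem C}

Fix $\e$ and $A$ such that $\e+4n/A\leq c_1/4$ and $t_0\leq t_1$. Let $D:=2\lambda$ and $\p:=\Phi^{D,AD}$. Take
\[
\f:=\Phi^{D,D}\ \text{ in case (a)},\qquad\f:=\Phi^{AD,AD}\ \text{ in case (b)}.
\]
The initial potentials are bounded by $2A$. The densities are bounded by $C_\e+1$ and have mass at least $1$.

In case (a) the initial potentials agree and $0\leq f-g\leq e^{-D}$. In case (b) the densities agree, and the initial potentials differ only on the balls $\{y<e^{1-D}\}$. These have total volume $O(e^{-nD})$, so $\|\f_0-\p_0\|_1\leq e^{-\lambda}$ for $\lambda$ large.

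Lemma \ref{lem:fast} gives $\p_t\geq-c_1\nu/2$ on $[t_1,T]$. By Lemma \ref{lem:slow} we infer that $\sup_X(\p_{t_1}-\f_{t_1})\geq\mu/4$, and that
\[
C_\e\|\p_t-\f_t\|_1\geq\int_X(\p_t-\f_t)\,h\,dV\geq\frac{c_1}{2\lambda}\qquad\text{for }t_1\leq t\leq T .
\]
This is the claim, with $c'=\mu/(2n+4)$. \qed

\section{Concluding remarks}

\subsection{Weak solutions and degenerate forms}\label{sec:weak}

The constant in Theorem B(i) involves no pointwise lower bound on $\omega_t$ or $f$, and no derivative of $f$ or $\f_0$. The estimate therefore passes to the pluripotential solutions of \cite{GLZ20}, which were introduced to study the K\"ahler-Ricci flow on log terminal varieties.

More precisely, keep the assumptions on $F,G$ and all the bounds involving $\Theta$ and $B$. Allow the forms $\omega_t$ to be merely semipositive, with $\ddot\omega_t\leq B\omega_t$ and $\omega_t\geq\theta$ for a closed, semipositive and big form $\theta$. Allow $f,g$ to be $L^p$ functions which are positive almost everywhere, and $\f_0,\p_0$ to be bounded $\omega_0$-psh functions. Then Theorem B(i) holds for $C/\lambda\leq t<T$.

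To see this, replace $\omega_t$ by $\omega_t+\Theta/j$. Approximate the densities in $L^p$ by smooth positive ones, and the initial potentials in $L^1$ by uniformly bounded, smooth, strictly $(\omega_0+\Theta/j)$-psh functions. The corresponding smooth flows exist \cite{To17} and satisfy Theorem B(i) with a constant independent of $j$. They converge to the pluripotential solutions by \cite[Theorem C]{GLZ20}.

\subsection{Fixed densities}

Theorem C shows that $1/\log(1/\delta)$ is the exact modulus in the class of densities \eqref{eq:dens}, for $B$ large. The densities in its proof depend on $\lambda$ and are not bounded away from zero. For one fixed smooth positive density, Theorem B(i) still gives a logarithmic modulus for the map $\f_0\mapsto\f_t$ from $L^1$ to $L^\infty$. We have not determined the optimal modulus in that special case.

\end{document}
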